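\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz,hyperref,cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\R}{\mathbb{R}}

\title{Short Proofs of Realization and Connectivity for the Graphs of Flat Foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein characterized the finite trees that occur as crease patterns of a flat-folded infinite sheet, and proved that every finite crease pattern, completed by a vertex at infinity, is 2-vertex-connected and 4-edge-connected. We give simpler, self-contained proofs of both theorems. For trees, we keep all creases nearly horizontal, so that the $y$-coordinate of the unfolded sheet can serve as the height of the folded one. This removes all reasoning about layers of paper. For connectivity, two extremal arguments and a parity count replace an analysis of separating curves.
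\end{abstract}

\section{Introduction}

What does the ability to fold flat imply about the graph of a crease pattern?

At a single vertex, the answer is given by the classical theorems of Maekawa and Kawasaki; see~\cite{Hul94,Rob77}. With many vertices, distant parts of the sheet can obstruct each other, and Bern and Hayes~\cite{BerHay96} showed that deciding whether a given drawing folds flat is NP-hard. Eppstein~\cite{Epp18} asked which graphs have \emph{some} drawing that folds flat, and proved two main theorems. We reprove both, in his model and at full strength. His are the only earlier proofs that we know of.

The first theorem says that a finite tree can be folded, with its leaves drawn as rays, exactly when each internal vertex has even degree at least four. The difficulty is to keep the paper from passing through itself. Eppstein grows the tree by replacing a ray with a symmetric fan of rays. He maintains a system of disjoint protective wedges, one for each ray, together with a three-dimensional folded state in which no paper lies between the two halves of any wedge. Each step inserts a new pleat into this state and restores these conditions.

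We also grow the tree by symmetric fans, making them with the traditional \emph{reverse fold}~\cite{Lan12}, whose repeated use to branch a crease is described by Mitani~\cite{Mit19}. What is new is the reason that the result does not intersect itself. If the first coordinate of the folding map $\varphi$ increases at a positive rate along horizontal lines, then
\[
(x,y)\longmapsto\bigl(\varphi(x,y),\,y\bigr)
\]
is an embedding of the sheet into $\R^3$. This extends the familiar stacking order of an accordion pleat to creases that branch. The hypothesis is one strict inequality per face, so it survives any sufficiently narrow reverse fold. The induction therefore takes place entirely in the plane, and needs no system of wedges, no layer order, and no computed angles.

The second theorem says that, when all rays are joined at a vertex $\infty$, the graph of a finite crease pattern is 2-vertex-connected and 4-edge-connected. Eppstein's proof goes through the stronger fact that no three vertices other than $\infty$ separate the graph, which he obtains by taking a separating closed curve and examining five cases. We prove the theorem directly, without curves or faces, by choosing a closest pair of edges and by maximizing a linear function. The latter device is familiar from Balinski's theorem on the graphs of polytopes~\cite{Bal61}. We then recover the stronger fact as well. For that step we retain Eppstein's idea that a triangle whose side lengths are preserved cannot be folded, but the separating curve and the other four cases are no longer needed.

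\section{Preliminaries}

\subsection{Mathematical model of folding}

We restate the definitions of~\cite{Epp18}.

\begin{definition}
A \emph{local flat folding} is a continuous map $\varphi:\R^2\to\R^2$ such that some disk around each point $p$ can be divided into finitely many sectors with apex $p$, on each of which $\varphi$ agrees with an isometry of the plane. We call $p$ an \emph{unfolded point}, a \emph{crease point}, or a \emph{vertex point} according to whether one, two, or more distinct isometries occur.
\end{definition}

As in~\cite{Epp18} we assume that there is at least one vertex point, except that we allow the single fold $(x,y)\mapsto(x,|y|)$ as the start of our construction.

Two distinct isometries that agree on a segment differ by the reflection in its line, and agree only on that line. So the crease points form open segments, rays, or lines. Their closures, the \emph{creases}, end at vertex points and meet only there. The \emph{faces} are the components of the set of unfolded points, and $\varphi$ agrees with one isometry on the closure of each face. By compactness, any segment splits into finitely many pieces that are mapped isometrically. Hence $\varphi$ never increases distances.

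\begin{definition}
The \emph{graph} of $\varphi$ has the vertex points as vertices and the creases incident to them as edges, with one extra vertex $\infty$ as the far end of all edges that are rays (if there are any). In the \emph{truncated graph}, each ray ends instead at a leaf of its own.
\end{definition}

\begin{definition}
A local flat folding $\varphi$ is a \emph{global flat folding} if for each $\epsilon>0$ there is a topological embedding $\R^2\to\R^3$ whose first two coordinates are everywhere within distance $\epsilon$ of $\varphi$.
\end{definition}

\subsection{Single-vertex restrictions}

We need the following consequence of the theorems of Maekawa and Kawasaki, and include its standard proof.

\begin{lemma}
\label{lem:vertex}
Every vertex point $p$ has even degree at least four. For every vector $u\ne0$, some edge leaves $p$ in a direction having positive inner product with~$u$.
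\end{lemma}

\begin{proof}
The creases at $p$ bound $d\ge3$ sectors, with angles $\alpha_1,\dots,\alpha_d$, on which $\varphi$ alternately preserves and reverses orientation. So $d$ is even and $d\ge4$. A small circle around $p$ maps to a closed path on a circle around $\varphi(p)$, so $\alpha_1-\alpha_2+\dots-\alpha_d$ is a multiple of $2\pi$. Its absolute value is less than $2\pi$, so it is zero. Thus the odd-numbered angles sum to $\pi$, as do the even-numbered ones, and each angle is less than $\pi$. Every open half-plane with $p$ on its boundary is therefore entered by an edge from $p$.
\end{proof}

\section{Realization of trees}

Write a local flat folding in coordinates as $\varphi=(f,g)$. Call it \emph{monotone} if it has finitely many creases and, on each face, the constant $\partial f/\partial x$ is positive.

\begin{lemma}
\label{lem:lift}
Every monotone folding is a global flat folding.
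\end{lemma}

\begin{proof}
Let $c>0$ be the least value of $\partial f/\partial x$ over the finitely many faces. A horizontal line splits into finitely many intervals, each in the closure of a face, so $f$ increases along it at rate at least $c$. As $\varphi$ does not increase distances,
\[
c\,|x-x'|\;\le\;|f(x,y)-f(x',y)|\;\le\;|f(x,y)-f(x',y')|+|y-y'|.
\]
Hence the continuous map $\Phi(x,y)=(f(x,y),g(x,y),y)$ is injective and has a Lipschitz inverse on its image. It is an embedding whose first two coordinates equal $\varphi$, so it serves for every $\epsilon$.
\end{proof}

If a physically thin folded state is wanted, the height $y$ may be replaced by $\epsilon\arctan y$.

Call a folding \emph{divergent} if no two of its creases run to infinity in the same direction. The next lemma performs a reverse fold (Fig.~\ref{fig:reverse}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
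\fill[black!12] (0,0)--(20:3.4)--(-20:3.4)--cycle;
\draw[thick] (-1.6,0)--(3.2,0) node[right]{$r$};
\draw[thick] (20:3.4)--(0,0)--(-20:3.4);
\fill (0,0) circle (1.8pt);
\node[below] at (0,0) {$v$};
\node at (0.4,0.85) {$A$};
\node at (0.4,-0.85) {$B$};
\node at (2.5,0.4) {$\sigma A$};
\node at (2.5,-0.4) {$\sigma B$};
\begin{scope}[shift={(6.4,-0.9)}]
\fill[black!12] (0,0)--(20:3.2)--(40:3.2)--cycle;
\draw[thick] (-1.6,0)--(0,0)--(20:3.2) node[right]{$\ell$};
\draw[thick] (0,0)--(40:3.2) node[right]{$\sigma\varphi(r)$};
\draw[dashed] (0,0)--(3,0) node[right]{$\varphi(r)$};
\fill (0,0) circle (1.8pt);
\node[below] at (0,0) {$\varphi(v)$};
\end{scope}
\end{tikzpicture}
\caption{A reverse fold. Left: the unfolded sheet, labeled by the isometries applied to it, with the wedge $W$ shaded. Right: the image of $W$ has been reflected across $\ell$.}
\label{fig:reverse}
\end{figure}

\begin{lemma}
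\label{lem:reverse}
Let $\varphi$ be monotone and divergent, and let $r$ be a ray, with apex $v$, contained in one of its creases. For all sufficiently small $\delta>0$, adding the two rays from $v$ at angles $\pm\delta$ to $r$ gives the crease pattern of another monotone divergent folding. Its vertex points are $v$ and those of $\varphi$.
\end{lemma}

\begin{proof}
Let $W$ be the closed wedge around $r$ bounded by the two new rays. The creases not containing $r$ are finite in number, avoid $r\setminus\{v\}$, and do not run to infinity in the direction of $r$. So for small $\delta$ they avoid $W\setminus\{v\}$. Then $\varphi$ is given on the two halves of $W$ by isometries $A$ and $B=A\rho$, where $\rho$ is the reflection in the line of $r$. Since $\rho$ exchanges the boundary rays of $W$, the map $\varphi$ sends both onto the same ray $\ell$. Let $\sigma$ be the reflection in the line of $\ell$, and put
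\[
\varphi'=\sigma\varphi\ \text{ on } W,\qquad \varphi'=\varphi\ \text{ elsewhere.}
\]
This map is continuous because $\sigma$ fixes $\ell$. Crossing $W$, it uses the isometries $A,\sigma A,\sigma B,B$ in turn, each different from the next. So it is a local flat folding with exactly the stated creases and vertex points, and for small $\delta$ it is divergent.

As $\delta\to0$, the reflection $\sigma$ tends to $A\rho A^{-1}$, the reflection in the line of $\varphi(r)$. Thus $\sigma A\to B$ and $\sigma B\to A$. Both $A$ and $B$ satisfy the strict inequality $\partial f/\partial x>0$, so for small $\delta$ the two new isometries satisfy it too.
\end{proof}

\begin{theorem}[Eppstein]
\label{thm:trees}
A finite tree with at least one internal vertex is the truncated graph of a global flat folding if and only if each internal vertex has even degree at least four.
\end{theorem}

\begin{proof}
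Necessity follows from Lemma~\ref{lem:vertex}. For sufficiency, root the tree at a leaf. Start from the monotone divergent folding $(x,y)\mapsto(x,|y|)$, and let its crease, directed to the right, represent the edge out of the root.

Process the internal vertices with parents before children. When a vertex of degree $2k+2$ is reached, the edge from its parent is represented by a crease directed toward infinity. Place the vertex at an interior point $v$ of this crease, and apply Lemma~\ref{lem:reverse} to the part of the crease beyond $v$, $k$ times in succession. The part before $v$ now represents the parent edge. Assign the other $2k+1$ creases at $v$, all of them rays, to the child edges.

The final folding has the given tree as its truncated graph. It is monotone, so it is global by Lemma~\ref{lem:lift}.
\end{proof}

The rays may be assigned to the children in any order, so every plane embedding of the tree can be realized.

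\section{Connectivity}

Throughout this section, $G$ is the graph of a local flat folding $\varphi$, and is finite. A graph is $k$-vertex-connected, or $k$-edge-connected, if it cannot be disconnected by deleting fewer than $k$ vertices, or edges, respectively.

\begin{lemma}
\label{lem:infinity}
The graph $G-\infty$ is connected.
\end{lemma}

\begin{proof}
Suppose not. Count each ray as part of the component of its apex, and choose edges $e$ and $e'$ from different components at the least possible distance. They are disjoint closed segments or rays, so this distance is attained, at distinct points $p\in e$ and $q\in e'$. If neither point is an endpoint, then both edges are perpendicular to $pq$, and we may slide $p$ and $q$ together along them until one is. So we may assume that $p$ is a vertex point. By Lemma~\ref{lem:vertex} with $u=q-p$, some edge at $p$ comes closer to $q$ than $p$ does, a contradiction.
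\end{proof}

For a set $X$ of vertex points, an \emph{exit} is an edge with exactly one end in $X$, directed away from $X$. Let $N(X)$ be the set of far ends of the exits.

\begin{lemma}
\label{lem:exits}
Every nonempty set $X$ of vertex points has at least four exits. If $\infty\notin N(X)$, then $X$ lies in the interior of the convex hull of $N(X)$, and in particular $|N(X)|\ge3$.
\end{lemma}

\begin{proof}
Given $u\ne0$, apply Lemma~\ref{lem:vertex} at a point $p\in X$ that maximizes $u\cdot p$. We obtain an edge along which the inner product with $u$ rises above its maximum on $X$, and this edge must be an exit.

For any two directions in the plane, some $u\ne0$ has nonpositive inner product with both. So there are at least three exits. Their number is the sum of the degrees in $X$ minus twice the number of edges within $X$. This is even, so there are at least four.

If $\infty\notin N(X)$, the exits found above show that every nonzero linear function has a strictly larger maximum on $N(X)$ than on $X$. This places $X$ in the interior of the convex hull.
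\end{proof}

\begin{theorem}[Eppstein]
\label{thm:connectivity}
Every finite graph of a local flat folding is 2-vertex-connected and 4-edge-connected.
\end{theorem}

\begin{proof}
Deleting $\infty$ leaves $G$ connected by Lemma~\ref{lem:infinity}. If deleting a set of edges, or a set of vertex points, disconnects $G$, let $X$ be the vertex set of a remaining component that does not contain $\infty$. In the first case all exits of $X$ were deleted, and in the second case all of $N(X)$ was deleted. By Lemma~\ref{lem:exits}, this takes at least four edges or at least three vertex points.
\end{proof}

It remains to recover the stronger fact that three vertex points do not suffice either. We use the standard observation that the fixed points of a nonexpansive map of Euclidean space form a convex set; see~\cite{GoeKir90}.

\begin{lemma}
\label{lem:convex}
For every isometry $A$, the set $C_A=\{p:\varphi(p)=A(p)\}$ is convex. Every face is convex.
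\end{lemma}

\begin{proof}
Let $q$ lie on a segment $ab$ with $a,b\in C_A$. The point $A^{-1}\varphi(q)$ is within distance $|q-a|$ of $a$ and within distance $|q-b|$ of $b$, and the only such point is $q$. So $C_A$ is convex. If $\varphi$ agrees with $A$ on a face, then the interior of $C_A$ is a convex set of unfolded points containing that face, and hence equals it.
\end{proof}

\begin{theorem}[Eppstein]
\label{thm:three}
A finite graph of a local flat folding cannot be disconnected by deleting at most three vertex points.
\end{theorem}

\begin{proof}
Otherwise, take $X$ as in the proof of Theorem~\ref{thm:connectivity}. By Lemma~\ref{lem:exits}, $N(X)$ consists of the corners of a triangle $abc$ that has $X$ in its interior.

Among the edges from $a$ to $X$, let $ap$ make the smallest angle with $ab$, and let $F$ be the face bordering $ap$ on the side toward $b$. Being convex, $F$ lies entirely on that side of the line $ap$. Follow the boundary of $F$ from $a$ through $p$ until it first leaves $X$, at a vertex of $N(X)$. This vertex is not $c$, which lies strictly on the other side of the line. It is not $a$, for then the last edge would make a smaller angle with $ab$ than $ap$ does. So it is $b$.

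Thus $a$ and $b$ lie in the closure of one face, and $|\varphi(a)-\varphi(b)|=|a-b|$. The same holds for the other two sides, so some isometry agrees with $\varphi$ at $a$, $b$, and $c$. By Lemma~\ref{lem:convex} it agrees with $\varphi$ on the whole triangle. The points of $X$ are then unfolded, a contradiction.
\end{proof}

As noted in~\cite{Epp18}, trees show that Theorem~\ref{thm:connectivity} is tight. Fold a tree whose internal vertices form a three-vertex path and all have degree four. Its graph is disconnected by deleting the middle vertex and $\infty$, or the four edges at one vertex point.

\section{Conclusions}

The realization theorem for trees follows from a sufficient condition for global foldability that can be checked one face at a time and is stable under narrow reverse folds. The connectivity theorem uses only that the degrees are even and the angles are less than $\pi$; the folding map itself is needed again only to exclude separation by three vertex points. Eppstein's problem of characterizing all graphs of flat foldings is not settled here. Lemma~\ref{lem:lift} applies to patterns with cycles as well as to trees, and suggests two intermediate questions:
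\begin{itemize}
\item Which plane graphs are the graphs of monotone foldings?
\item Can these graphs be recognized in polynomial time?
\end{itemize}

\end{document}
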